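\documentclass[12pt]{article}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}
\begin{center}
{\large\bf The Four-Loop Decay Rate of a CP-odd Higgs Boson into Gluons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the four-loop (N$^3$LO) QCD correction to the gluonic decay rate of a
CP-odd Higgs boson in the heavy-top limit, in closed form for any number of
light flavours and any simple gauge group. The pseudoscalar gluonium correlator
has seven colour coefficients at this order. Conformal symmetry and
supersymmetry give four linear relations among them. The three remaining
coefficients are calculated by expanding QCD about its self-dual sector. For
five flavours and $m_A=100$ GeV the coefficient of $(\alpha_s/\pi)^3$ in the
correction factor is $582.9$, to be compared with the Pad\'e estimate $854$.
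The four-loop term is $2.9\%$ of the leading-order rate.
\end{abstract}

In the limit of a heavy top quark, the gluonic width of a CP-odd Higgs boson $A$
is known through three loops from the work of Chetyrkin, Kniehl, Steinhauser and
Bardeen \cite{CKSB}. For three colours, $n$ massless flavours and $\tan\beta=1$,
\begin{align}
\Gamma(A\to gg)={}&\frac{\sqrt2\,G_Fm_A^3}{32\pi}\,x^2\Big\{1+
\Big(\frac{97}{4}-\frac{7n}{6}\Big)x\nonumber\\
&+\big[392.223-(48.5753+L')n+0.887881n^2\big]x^2+c_0x^3+\dots\Big\},
\label{rate}
\end{align}
where $x=\alpha_s(m_A)/\pi$, $L'=\ln(m_t^2/m_A^2)$, and $m_t$ is the pole mass.
Chishtie, Elias and Steele \cite{CES} found the four-loop scale logarithms from
the renormalization group (RG) and estimated $c_0$ with Pad\'e approximants.
Zoller \cite{Zoller} later gave the three-loop correlator together with its
RG-determined four-loop terms, and the pseudoscalar form factors are known at
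three loops \cite{AGMRR}. The scalar correlator has reached five loops
\cite{scalar}, but to our knowledge no calculation of $c_0$ has been published.
We determine it here without evaluating any four-loop diagram directly.

The top-mass dependence can be separated first. Let $J$ be the singlet axial
current of the light quarks in Larin's scheme \cite{Larin}, in which
$\partial\cdot J$ is a fixed multiple of $\alpha_sF\tilde F$. The boson couples to
$2m_t\bar t i\gamma_5t$, the divergence of the anomaly-free current $J_t-J_b$.
Below the top mass this current becomes $C_wJ-J_b$, whose divergence is
$(C_w-1/n)\,\partial\cdot J$. Hence
\begin{equation}
\Gamma(A\to gg)=\frac{\sqrt2\,G_Fm_A^3}{32\pi}\,x^2\,(1-nC_w)^2\rho_P ,
\label{fact}
\end{equation}
where $\rho_P$ is the spectral function of $F\tilde F$ in massless QCD,
normalized to one at leading order. For three colours \cite{CCN},
\begin{align}
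C_w={}&\Big(\frac14+\frac{L'}2\Big)x^2+\Big[-\frac{5231}{864}+\frac{13}{4}\zeta_3
+\frac{187n}{432}\nonumber\\
&+\Big(\frac{13}{12}+\frac n{18}\Big)L'
-\Big(\frac{11}8-\frac n{12}\Big)L'^2\Big]x^3 .
\label{Cw}
\end{align}
The first term reproduces the coefficient $\tilde C_2$ of ref.~\cite{CKSB}.

It remains to find $\rho_P$. We use general colour factors with $T_F=1/2$, and
put $a=\alpha_s/4\pi$ and $da/d\ln\mu^2=-\sum\beta_ka^{k+2}$, where \cite{beta}
\begin{align}
b\equiv\beta_0&=\tfrac{11}3C_A-\tfrac23n,\qquad
\beta_1=\tfrac{34}3C_A^2-\tfrac{10}3C_An-2C_Fn,\nonumber\\
\beta_2&=\tfrac{2857}{54}C_A^3-\big(\tfrac{1415}{54}C_A^2+\tfrac{205}{18}C_AC_F-C_F^2\big)n
+\big(\tfrac{79}{54}C_A+\tfrac{11}9C_F\big)n^2,\nonumber\\
\beta_3&=\big(\tfrac{53}{243}C_A+\tfrac{154}{243}C_F\big)n^3+O(n^2).
\label{betas}
\end{align}
The current obeys $dJ/d\ln\mu^2=\gamma J$, and $\gamma$ is known through $a^5$
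(eq.~(12) of ref.~\cite{CC}):
\begin{align}
\gamma&=\textstyle\sum\gamma_ka^k=-6C_Fna^2(1+d_1a+d_2a^2+d_3a^3+\dots),\nonumber\\
d_1&=\tfrac{71}9C_A-3C_F-\tfrac29n,\nonumber\\
d_2&=\tfrac{1607}{36}C_A^2-\tfrac{461}{12}C_AC_F+\tfrac{21}2C_F^2
+\big(\tfrac{41}9-24\zeta_3\big)C_An\nonumber\\
&\quad-\big(\tfrac{107}6-24\zeta_3\big)C_Fn-\tfrac{13}9n^2 .
\label{gamma}
\end{align}
Let $S$ and $P$ denote $\alpha_s$ times the $\overline{\rm MS}$ operators $F^2$ and
$F\tilde F$. Their RG-invariant versions are
\begin{equation}
\hat S=\frac1b\sum_k\beta_ka^k\;S,\qquad
\hat P=\exp\Big(\int_0^a\frac{\gamma\,da}{\sum\beta_ka^{k+2}}\Big)P .
\label{hat}
\end{equation}
At $\mu^2=s$ we write the normalized spectral functions as
$\rho_S=1+\sum g_ka^k$ and $\rho_P=1+\sum p_ka^k$. The known coefficients are
\cite{CKSB,scalar}
\begin{align}
g_1={}&7b-\tfrac43C_A,\qquad p_1=7b+\tfrac{20}3C_A,\nonumber\\
g_2={}&\big(\tfrac{37631}{54}-110\zeta_3\big)C_A^2-\big(\tfrac{6665}{27}+4\zeta_3\big)C_An
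-\big(\tfrac{131}3-24\zeta_3\big)C_Fn+\tfrac{508}{27}n^2-6b^2\zeta_2,\nonumber\\
p_2={}&g_2+\tfrac{796}3C_A^2-\tfrac{307}9C_An-\tfrac{83}3C_Fn-\tfrac29n^2,\nonumber\\
g_3={}&\big(\tfrac{15420961}{729}-\tfrac{178156}{27}\zeta_3+\tfrac{3080}3\zeta_5\big)C_A^3
-\big(\tfrac{2670508}{243}-\tfrac{9772}9\zeta_3+\tfrac{80}3\zeta_5\big)C_A^2n\nonumber\\
&-\big(\tfrac{23221}9-1364\zeta_3-160\zeta_5\big)C_AC_Fn
+\big(\tfrac{221}3+192\zeta_3-320\zeta_5\big)C_F^2n\nonumber\\
&+\big(\tfrac{413308}{243}+\tfrac{56}9\zeta_3\big)C_An^2+(440-240\zeta_3)C_Fn^2\nonumber\\
&-\big(\tfrac{57016}{729}-\tfrac{64}{27}\zeta_3\big)n^3-2b(13\beta_1+6bg_1)\zeta_2 .
\label{known}
\end{align}

It is convenient to work with $\Lambda=\ln(\rho_P/\rho_S)=\sum\Lambda_ka^k$, and
with $\bar\Lambda=\ln(D_P/D_S)$, where $D_{S,P}$ are the normalized Euclidean
correlators at separation $z$. A term $(s/\mu^2)^u$ in $\rho$ becomes
$(4/\mu^2z^2)^u\,\Gamma(3+u)\Gamma(4+u)/12$ in $D$. We evaluate $D$ at
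\begin{equation}
\mu^2=4e^{10/3-2\gamma_E}/z^2 ,\label{mu}
\end{equation}
so that $\ln(s/\mu^2)\to0$ and $\ln^2(s/\mu^2)\to2\zeta_2-47/18$. The RG logarithms
implied by (\ref{hat}) then give
\begin{align}
&\Lambda_1=\bar\Lambda_1=8C_A,\qquad
\Lambda_2=\bar\Lambda_2=\tfrac{116}3C_A^2+\tfrac{29}9C_An-\tfrac{83}3C_Fn-\tfrac29n^2,
\label{L12}\\
&\Lambda_3=\bar\Lambda_3+\big(24\zeta_2-\tfrac{94}3\big)b\,\omega,\label{L3}\\
&\omega=\tfrac12(\beta_1-\gamma_2)-2bC_A=\big(2C_F-\tfrac13C_A\big)n-\tfrac53C_A^2 .
\label{omega}
\end{align}
Here $4\omega$ is the coefficient of $a^2\ln(s/\mu^2)$ in $\Lambda$. The diagrams
for $\rho_P$ have the same colour factors as those for $\rho_S$, so there are
seven unknowns:
\begin{equation}
\bar\Lambda_3=\lambda_0C_A^3+\lambda_1C_A^2n+\lambda_2C_AC_Fn+\lambda_3C_F^2n
+\lambda_4C_An^2+\lambda_5C_Fn^2+\lambda_6n^3 .
\end{equation}

Three relations among them follow from the familiar fact that, in a conformal
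theory, the dimension of a broken current fixes the norm of its divergence
\cite{recomb}. At the Banks--Zaks fixed point \cite{BZ}, $J$ is a conformal
primary of dimension $3-2\gamma$. Its correlator is proportional to
$(\delta_{\mu\nu}-2\hat z_\mu\hat z_\nu)/(z^2)^{3-2\gamma}$, for which the ratio
of the longitudinal to the transverse spectral function is $-\gamma/(1-\gamma)$.
By the anomaly equation this ratio equals $6C_Fna^2\rho_P/R$, where $R$ is the
normalized transverse spectral function. All coefficients are polynomials in $n$,
and hence in $b$, so a series that vanishes at the fixed point is divisible by
the $\beta$ function. As in the generalized Crewther relation \cite{BK}, we
therefore have
\begin{equation}
\rho_P=\frac{(1+d_1a+d_2a^2+\dots)R}{1-\gamma}
+(ba+\beta_1a^2+\dots)(k_0+k_1a+k_2a^2+\dots),
\label{crew}
\end{equation}
with $k_i$ polynomial in $n$. The transverse function is $R=R_{ns}+nR_s$, with
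\cite{R3,LRV}
\begin{align}
R_{ns}&=1+3C_Fa+C_F\big[(\tfrac{123}2-44\zeta_3)C_A-\tfrac32C_F-(11-8\zeta_3)n\big]a^2+R_3a^3,
\nonumber\\
R_s&=-31C_Fa^2+C_F\big[(120\zeta_3-\tfrac{5519}9)C_A-9C_F+\tfrac{674}9n+24b\zeta_2\big]a^3 .
\end{align}
We have converted the massless singlet term of ref.~\cite{LRV} to Larin's scheme
with the finite constant of ref.~\cite{ACC}. (For $n=5$ and $L'=0$ the
scheme-independent combination $R_s-2C_wR_{ns}$ is $-3.0833x^2-15.9877x^3$, as in
ref.~\cite{BCKR}.) The known $p_1$ and $p_2$ satisfy (\ref{crew}), with
\begin{equation}
k_0=\tfrac{20}3,\qquad
k_1=\big(\tfrac{8267}{36}-30\zeta_3\big)C_A-\big(\tfrac{51}4-12\zeta_3\big)C_F
-\tfrac{541}{18}n-6b\zeta_2 .
\end{equation}
At order $a^3$ the unknown $k_2$ drops out when $b=0$, that is, for $n=11C_A/2$.
In units $C_A=1$ the published coefficients \cite{CC,R3} are then
\begin{align}
d_3={}&-\tfrac{7661}{108}-\tfrac{4402}3\zeta_3+880\zeta_5
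-\big(\tfrac{198815}{108}-\tfrac{3740}3\zeta_3-880\zeta_5\big)C_F\nonumber\\
&+\big(\tfrac{7591}9+\tfrac{1760}3\zeta_3-1760\zeta_5\big)C_F^2-\tfrac32C_F^3,\nonumber\\
R_3={}&-\big(\tfrac{799}6+48\zeta_3\big)C_F-\big(\tfrac{827}4-264\zeta_3\big)C_F^2-\tfrac{69}2C_F^3,
\end{align}
and (\ref{crew}) gives
\begin{align}
p_3\big|_{b=0}={}&-\tfrac{90107}{108}-\tfrac{3772}3\zeta_3+880\zeta_5
-\big(\tfrac{289597}{54}-\tfrac{5126}3\zeta_3-880\zeta_5\big)C_F\nonumber\\
&+\big(\tfrac{8569}9+\tfrac{3344}3\zeta_3-1760\zeta_5\big)C_F^2 .
\end{align}
The $C_F^3$ term has cancelled, as it must. Combining this with (\ref{known}), we
find
\begin{align}
\lambda_0+\tfrac{11}2\lambda_1+\tfrac{121}4\lambda_4+\tfrac{1331}8\lambda_6
&=\tfrac{1507}4-\tfrac{472}3\zeta_3,\nonumber\\
\lambda_2+\tfrac{11}2\lambda_5&=-\tfrac{7592}{27}+\tfrac{224}3\zeta_3,\nonumber\\
\lambda_3&=\tfrac{895}9+\tfrac{32}3\zeta_3 .
\label{conf}
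\end{align}

A fourth relation comes from $C_F=n=C_A$, which corresponds to $N=1$
supersymmetric Yang--Mills theory. There $\hat S$ and $\hat P$ are proportional to
the trace of the stress tensor and to the divergence of the $R$ current. These two
operators form the complex $F$ component of a chiral multiplet \cite{FZ}. That
component is the variation of a spinor under a supercharge which annihilates it,
so its correlator with itself vanishes at separated points. Thus $\hat S$ and
$\hat P$ have equal spectral functions. In units $C_A=1$, refs.~\cite{beta,CC} give
$\beta_{0,1,2,3}=3,6,19,\frac{752}9$ and $\gamma_{2,3,4}=-6,-28,-12$. Then
(\ref{hat}) implies $\Lambda=8a+14a^2+\frac{616}{27}a^3$. The first two terms agree
with (\ref{L12}). Since $\omega=0$ here, the third gives
\begin{equation}
\lambda_0+\lambda_1+\dots+\lambda_6=\tfrac{616}{27}.
\label{susy}
\end{equation}

The main task is to calculate $\lambda_4$, $\lambda_5$ and $\lambda_6$. Until
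eq.~(\ref{l456}) we keep only the two highest powers of $n$ at each order. In a
term with an explicit $C_A$ or $C_F$ we may then put $b=-2n/3$, and in particular
\begin{equation}
\omega=b\big(\tfrac12C_A-3C_F\big).
\end{equation}
We work in Euclidean space with $D_\mu=\partial_\mu-iA_\mu$. In terms of 't~Hooft
symbols, define
\begin{equation}
F_i=\tfrac12\eta^i_{\mu\nu}F_{\mu\nu},\quad
\Phi_i=\tfrac18\bar\eta^i_{\mu\nu}F_{\mu\nu},\qquad
O_+=\tfrac1{16}F_i^aF_i^a,\quad O_-=\Phi_i^a\Phi_i^a .
\end{equation}
We normalize $S=O_++O_-$ and $P=O_+-O_-$, and rescale $J$ so that
$\partial\cdot J=-P$. The quantity we need is
\begin{equation}
r=\frac{\langle O_+(z)O_+(0)\rangle}{\langle O_+(z)O_-(0)\rangle}
=-\tanh\frac{\bar\Lambda}2=-4C_Aa+r_2a^2+r_3a^3+\dots,
\end{equation}
where (\ref{L12}) gives
\begin{equation}
r_2=\tfrac14b^2+b\big(\tfrac7{12}C_A-\tfrac{83}4C_F\big).
\label{r2}
\end{equation}

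Following Chalmers and Siegel \cite{CS}, we introduce an auxiliary field $G_i^a$,
integrated along the imaginary axis, and write the gluon weight as
\begin{equation}
\exp\int d^4y\,\Big(-\frac{G_i^aF_i^a}{4\pi^2}+\frac{a}{2\pi^2}\,\cG\Big),
\qquad \cG=G_i^aG_i^a .
\end{equation}
Classically $O_+=a^2\cG$. At $a=0$ this is self-dual QCD, and the full theory is
recovered by inserting $\cG$ (see also ref.~\cite{CP}). In self-dual QCD the field
$G$ acts as $4\pi^2\delta/\delta F$ on one-loop determinants evaluated at $F_i=0$.
An insertion of $G_i$ at the origin creates the field
\begin{equation}
A_\mu=\eta^i_{\mu\nu}\partial_\nu\frac1{y^2},\qquad
\Phi_j=\frac{2M_{ji}(\hat y)}{y^4},\qquad
M_{ji}=-\bar\eta^j_{\mu\rho}\eta^i_{\mu\sigma}\hat y_\rho\hat y_\sigma\in SO(3).
\label{field}
\end{equation}
Omitting a common factor $N_A$ from all correlators, we obtain
\begin{equation}
\langle\cG(z)O_-(0)\rangle=\frac{24}{z^8},\qquad
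\langle O_-(z_1)G_i^a(z_2)G_i^a(z_3)\rangle=\frac{8\chi_1}{z_{12}^4z_{13}^4}.
\label{tree}
\end{equation}
Here $\chi_v=4\cos^2\theta_v-1$, and $\theta_v$ is the angle at vertex $v$ of the
triangle $z_1z_2z_3$. As $z_1\to z_2$, $\chi_3\to3$ while $\chi_1$ and $\chi_2$
average to zero over directions.

We regulate the insertions of $\cG(y)$ by removing a ball of radius $\delta$
around each operator. This is gauge invariant. With $L=\ln(z^2/\delta^2)$, we
choose $L=4$ at the end. By (\ref{mu}) this means
\begin{equation}
k_\delta^2\equiv4e^{1-2\gamma_E}/\delta^2=e^{5/3}\mu^2 .\label{kd}
\end{equation}
Since $O_\pm$ are the only independent singlet scalars of dimension four,
\begin{equation}
O_+=Na^2\cG+\xi\,O_- ,\qquad N=1+O(a),\qquad \xi=\textstyle\sum_{k\ge1}\xi_ka^k .
\label{match}
\end{equation}
Writing $\langle\cG(z)\cG(0)\rangle=24E/z^8$, we have to the required accuracy
\begin{equation}
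r=2\xi+\frac{N^2a^2E}{1+(7b+\frac83C_A)a}\,.
\label{master}
\end{equation}
The denominator is $(D_S+D_P)/2$. Thus $r_3$ needs only the $O(a)$ term of $E$,
which is one integral over the three-point function of $\cG$ in self-dual QCD. We
calculate $E$, $N$ and $\xi$ in turn.

Consider first the $C_A$ terms of $E$, for which we may set $C_F=0$. We split the
quark loop in the manner used for one-loop amplitudes \cite{BDK}. With
$\Delta=(-D^2)^{-1}$, the Dirac determinant is $\det(-D^2)^2X$, where
$X=\det(1-\Delta\,\sigma_iF_i)$. A factor $X$ contributes $-1$ to $\beta_0$. We
therefore extract $X^{-b}$ from the functional weight. What is left has
$\beta_0=0$ and is conformally invariant at $a=0$. Its $n$-dependent part is the
loop of $n/3$ Dirac fermions and $-4n/3$ complex scalars. We call this the
conformal loop. It has no two-point vertex at separated points.

Let $\Sigma_i^a$ denote the action of $G_i^a$ on an explicit $F_i$ in $X^{-b}$, so
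that $\cG$ becomes $G^2+2G\Sigma+\Sigma^2$. Each cyclic ordering of $\Sigma$'s on a
loop contributes
\begin{equation}
b\,\tr\prod_j\sigma_{i_j}T^{a_j}\frac{\Omega(z_j,z_{j+1})}{(z_j-z_{j+1})^2},
\qquad \Omega(y,z)=4\pi^2(y-z)^2\Delta(y,z).
\label{loop}
\end{equation}
The scalar propagator $\Delta$ is conformally covariant. Hence $\Sigma$ transforms
as a scalar of dimension two, with an inert index $i$, while $G$ is a self-dual
primary. Correlators containing only one $G\Sigma$ vanish by rotations of the inert
index. Every other correlator of the three operators has at most one conformal
structure. In particular $\langle G\Sigma\;G\Sigma\rangle=0$. We write
$[A,B,C]=z_{12}^4z_{23}^4z_{31}^4\langle A(z_1)B(z_2)C(z_3)\rangle$. Each loop
(\ref{loop}) and each conformal loop supplies one power of $n$.

The correlators of $\Sigma^2$ are free-field ones. The loop (\ref{loop}) gives
$b\,\delta_{ij}\delta^{ab}/z^4$ for two points and
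$-b\,\epsilon_{ijk}f^{abc}/(z_{12}^2z_{23}^2z_{31}^2)$ for three. For four points
with indices contracted in pairs, its coefficient is $\frac32bC_A$ in each of the
two crossed orderings. The other orderings are proportional to $C_F$. It follows
that
\begin{equation}
z^8\langle\Sigma^2\Sigma^2\rangle=6b^2+3bC_A,\qquad
[\Sigma^2,\Sigma^2,\Sigma^2]=24b^3+(24+36)b^2C_A .
\label{SSS}
\end{equation}
The last two numbers come from a pair of triangles and from a bubble times a box.

In a background field the bubble carries
$\Omega^{ab}=2\,\tr T^a\Omega T^b\Omega^\dagger$. Put $\Omega=1+i\phi^cT^c+\dots$
and expand $\Omega^{ab}\Omega^{ab}$ to second order. Terms with both gluons on one
line are proportional to $C_F$, and the remaining two terms are $\pm C_A\phi^2$.
Hence $O_-$ does not occur in the product $\Sigma^2\Sigma^2$, and
$[G^2,\Sigma^2,\Sigma^2]=0$. The self-contraction of $\Sigma^2$ is likewise
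independent of the field at this order, so $\langle G^2\Sigma^2\rangle$ and
$[G^2,G^2,\Sigma^2]$ do not contribute.

Conformal symmetry requires $[2G\Sigma,2G\Sigma,\Sigma^2]=h\,b^2C_A\chi_3$. To
find $h$, note that the running of $a$ fixes the coefficient of $\cG$ in the
angle-averaged product $\cG(z_1)\cG(z_2)$ to be $4b/z_{12}^4$. We have just seen
that two loops (\ref{loop}) contribute no $O_-$ to this product. Comparing terms
with two such loops in (\ref{SSS}) gives $60+3h=4\cdot3$, so that
\begin{equation}
[2G\Sigma,2G\Sigma,\Sigma^2]=-16\,b^2C_A\chi_3 .
\label{GSGSS}
\end{equation}

We next need the cubic vertex of the conformal loop, which can be normalized in a
constant anti-self-dual field. To first order in the field, and with the Wilson
line removed, the scalar and Dirac propagators at separation $w$ are
\begin{equation}
\frac1{4\pi^2w^2},\qquad
\frac1{4\pi^2w^2}\Big(\frac{2w_\mu\gamma_\mu}{w^2}
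-\frac i4F_{\alpha\beta}w_\rho\gamma_{[\rho}\gamma_\alpha\gamma_{\beta]}\Big).
\end{equation}
The first-order terms of $16\pi^4w^4\langle j^a_\mu j^b_\nu\rangle$ are then
$-\frac14f^{abc}F^c_{\mu\nu}$ for a scalar and $-f^{abc}(F^c+IF^cI)_{\mu\nu}$ for a
fermion, where $I=1-2\hat w\hat w$. For the conformal loop they combine to
$\frac b2f^{abc}IF^cI$. The Fourier transform of $IFI/w^4$ is
$-\frac{\pi^2}2(I_kFI_k+F)$, where $I_k=1-2\hat k\hat k$ and the contact term $F$
is fixed by current conservation. Attaching the fields (\ref{field}) gives, in
momentum and position space,
\begin{equation}
\langle G_i^aG_j^b\rangle^{(1)}
=-\pi^2b\,f^{abc}\epsilon_{ijm}\frac{M_{lm}(\hat k)\Phi_l^c}{k^2}
\;\longleftrightarrow\;
\frac b4\,f^{abc}\epsilon_{ijm}\frac{M_{lm}(\hat w)\Phi_l^c}{w^2}.
\label{first}
\end{equation}
Taking $\Phi$ to be the field of a distant $G_k^c$, we find the cubic vertex
$\frac b2f^{abc}\tau_{ijk}/(z_{12}^2z_{23}^2z_{31}^2)$. The conformal structure
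$\tau$ equals $\epsilon$ in frames that follow the tangent of the circle through
the three points. These frames differ by rotations through $2\theta_v$ about a
common axis. Thus $\tau\cdot\tau=6$ and $\tau\cdot\epsilon=\hat\chi-3$, where
$\hat\chi=\chi_1+\chi_2+\chi_3$. Consequently
\begin{equation}
[G^2,G^2,G^2]=6b^2C_A,\qquad
[2G\Sigma,2G\Sigma,2G\Sigma]=-4b^2C_A(\hat\chi-3).
\label{GGG}
\end{equation}

The last correlator is $[G^2,2G\Sigma,2G\Sigma]=32b\,V_1$, where
\begin{equation}
\langle G^2(z_1)\;G_i^a(z_2)\Omega^{ab}G_i^b(z_3)\rangle=\frac{8V_1}{z_{12}^4z_{13}^4}
\label{Vdef}
\end{equation}
is evaluated with one conformal loop. The entire $C_F$ term has this form too. It
is abelian, and consists of a bubble times the quark box, which is conformal by
itself. We therefore restore $C_F$ from here on.

Define $G^2$ as $G\Omega G$ split by a distance $\delta$ and averaged over
directions. It depends on $\delta$ through a term $-\omega\ln\delta^2\,O_-$. The
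coefficient is $\omega$ because it produces the logarithm in $\Lambda_2$ [see
(\ref{E0}) below]. A conformal map rescales $\delta$ by a local factor
$e^{\sigma}$, so $G^2$ changes by multiples of $\sigma O_-$ and
$J\cdot\partial\sigma$. The second term involves mixing into a quark bilinear and
carries the factor $C_F$. Conformal and Bose symmetry leave one structure for
$\langle JGG\rangle$, which is normalized by (\ref{tree}). With $u=z_{21}$,
$v=z_{31}$ and $w=u-v$, its trace is
\begin{equation}
\langle J_\mu(z_1)G_i^a(z_2)G_i^a(z_3)\rangle=\frac{8\,u\cdot v}{u^4v^4w^2}
\Big(\frac{u\cdot w}{u^2}u_\mu-\frac{v\cdot w}{v^2}v_\mu\Big).
\label{JGG}
\end{equation}
The anomalous Ward identity is solved by
$\ell_1=\ln[z_{12}^2z_{13}^2/(z_{23}^2\delta^2)]$, which shifts by $2\sigma(z_1)$.
Contracting (\ref{JGG}) with $\partial_\mu\ell_1$, we find
\begin{equation}
V_1=(e+\omega\ell_1)\chi_1-\tfrac12\kappa\,(3+\chi_1-\chi_2-\chi_3),
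\label{V}
\end{equation}
with two constants $e$ and $\kappa\propto bC_F$.

Letting $z_2\to z_3$ in (\ref{V}) and adding (\ref{SSS}) gives $E$ at $a=0$:
\begin{equation}
E_0=\tfrac14b^2+\tfrac18bC_A+e-\kappa+2\omega L .
\label{E0}
\end{equation}
The three-point functions add up to
\begin{equation}
[\cG,\cG,\cG]=24b^3+b^2C_A(78-20\hat\chi)+32b\,(V_1+V_2+V_3).
\label{three}
\end{equation}
Now take $z_1=0$, $z_2=z$, $z_3=y$, and write
$\{f\}=\pi^{-2}\int d^4y\,f\,z^4/[y^4(y-z)^4]$ with the two balls removed. Then
$E=E_0+\frac a{48}\{[\cG,\cG,\cG]\}$. If the balls are restored and a factor
$y^{2p}(y-z)^{2q}$ is inserted, with $z^2=1$, the integrals are standard one-loop
ones. For $f=1$, $\chi_1$ and $\chi_3$ they equal
\begin{equation}
B=\frac{\Gamma(p)\Gamma(q)\Gamma(2-p-q)}{\Gamma(2-p)\Gamma(2-q)\Gamma(p+q)},\qquad
\frac{3p(2-p-q)B}{(2-p)(p+q)},\qquad \frac{3pqB}{(2-p)(2-q)} .
\end{equation}
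Their expansions are $\frac1p+\frac1q-p-q$, $\;\frac3q-\frac32-\frac{15}4p$ and
$\frac34(p+q)$. Subtracting the balls gives
\begin{align}
&\{1\}=2L,\qquad\{\chi_1\}=\{\chi_2\}=3L-\tfrac32,\qquad\{\chi_3\}=0,\nonumber\\
&\{\chi_1\ell_1\}=\{\chi_2\ell_2\}=\tfrac92L^2-\tfrac32L-\tfrac{15}4,\qquad
\{\chi_3\ell_3\}=\tfrac32 .
\end{align}
The term $V_3$ contributes $ab(\omega-\kappa)$ to $E$. In the abelian theory this
term is the two-loop vacuum polarization, which changes $b^2/4$ into
$(b+\beta_1a)^2/4$. The $C_F$ part of $\beta_1$ is $3bC_F$, and so
\begin{equation}
\kappa=-\tfrac92bC_F .
\end{equation}
This equals $-\gamma_2/2$, the coefficient with which $O_+$ mixes into
$\partial\cdot J$. At $L=4$ we finally have
\begin{equation}
E=E_0+a\big[4b^3+\tfrac{17}4b^2C_A+b\,(14e+84\omega-17\kappa)\big].
\label{E}
\end{equation}

We turn to the normalization $N$. Its $O(a)$ term is a one-loop correction to a
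two-gluon matrix element, so it contains no $C_F$ and can be found at $C_F=0$. The
current $J$ then needs no renormalization, and the correction to
$\langle\cG J\rangle$ is an integral of $\langle\cG\cG J\rangle$. For $b=0$ this is
a conformal correlator of a vector with two identical scalars, which vanishes. It
is therefore proportional to $b$ and is given by the bubble insertion:
\begin{equation}
z^8\langle\cG\;\partial\cdot J\rangle=24+16ab\{\chi_1\}=24(1+7ba).
\end{equation}
Correlating (\ref{match}) with $\partial\cdot J$ gives $(1+\xi)D_P=N(1+7ba)$.
Equation (\ref{master}) requires $\xi_1=-2C_A$, so that
\begin{equation}
N=1+\tfrac{14}3C_Aa .
\label{N}
\end{equation}

The mixing coefficient $\xi$ is needed through $a^3$. We obtain it by comparing
$a^2\cG$ with the RG-invariant operator $\hat O_+=(\hat S+\hat P)/2$ in a slowly
varying anti-self-dual background. To our accuracy in $1/n$, the expectation value
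of $O_+$ is one loop of the dressed propagator,
\begin{equation}
\langle O_+\rangle=\frac1{16}\int ds\,s\;\tr(1/a+t)^{-1},\qquad
t=-\langle GG\rangle/\pi^2,\quad s=k^2 .
\label{oneloop}
\end{equation}
Here $\langle GG\rangle$ is the one-loop kernel with its Wilson line removed, and
an angular average is understood. Expand $t=t_0+t_1+t_2$ in the background. By
(\ref{kd}), the $\overline{\rm MS}$ bubble is $t_0=b\ln(s/k_\delta^2)$. Put
$\alpha(s)=(1/a+t_0)^{-1}$. Three terms in the trace are proportional to $O_-$.

(i) The term $-\alpha^2\tr t_2$. The logarithm $-\omega\ln w^2\,O_-$ in the split
operator means that $\tr t_2=-16\omega O_-/s^2$. Its $C_F$ part includes the
operator $\partial\cdot J=O_-$, which is linear in the momentum $q$ carried by
$O_+$. No further linear term arises from $\alpha(k+q/2)\alpha(k-q/2)$.

(ii) The term $\alpha^3\tr t_1^2$. Equation (\ref{first}) gives
$\tr t_1^2=2b^2C_AO_-/s^2$.

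(iii) The correction from recombining the Wilson lines. Since
$[iD_\mu,iD_\nu]=iF_{\mu\nu}$, kernels are multiplied with the Moyal product. For
functions of $s$ it reads
\begin{equation}
f\star g=fg-\frac{F_{\mu\nu}F_{\mu\nu}}{4s}\,(s^2f'g')'+\dots
\label{moyal}
\end{equation}
The inverse of $1/\alpha$ therefore acquires the term
$F_{\mu\nu}F_{\mu\nu}b^3\alpha^4/2s^2$. The spin and colour trace of
$F_{\mu\nu}F_{\mu\nu}$ is $48C_AO_-$. Cross terms with $t_1$ have zero spin trace.

Together these give
\begin{equation}
\langle O_+\rangle=O_-\int\frac{ds}s\Big(\omega\alpha^2+\frac18b^2C_A\alpha^3
+\frac32b^3C_A\alpha^4\Big).
\end{equation}
Split the integral at $s_0\ll k_\delta^2$. The part below $s_0$ does not depend on
how the operator is renormalized. For $\hat O_+$ the part above $s_0$ is RG
invariant, so it is a series in $\alpha_0=\alpha(s_0)$ with no constant term.
Using $d\alpha/d\ln s=-b\alpha^2$, we find that it equals $O_-$ times
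\begin{equation}
\frac{\omega}b\,\alpha_0+\frac1{16}bC_A\alpha_0^2+\frac12b^2C_A\alpha_0^3 .
\label{hardhat}
\end{equation}

For $a^2\cG$ we expand (\ref{oneloop}) through $a^3$ and impose the cutoff. Let
$j(\nu)=2J_1(\nu)/\nu$ be the angular average of a plane wave. At order $a^2$, point
splitting inserts $j(k\delta)$. At order $a^3$ it suffices to remove the ball from
one factor of $t\star t$. This replaces $t_0$ by
$-b\int_{\delta^2}^\infty j(ky)\,dy^2/y^2$, and multiplies $t_1$ by
$\int_{k\delta}^\infty J_3(\nu)d\nu$. The required Mellin transforms are
\begin{equation}
\int_0^\infty\frac{d\nu^2}{\nu^2}\,\nu^{2u}j(\nu)=\frac{4^u\Gamma(u)}{\Gamma(2-u)},\qquad
\int_0^\infty d\nu\,\nu^{2u}J_3(\nu)=\frac{4^u\Gamma(2+u)}{\Gamma(2-u)} .
\end{equation}
With $L_0=\ln(k_\delta^2/s_0)$, the part above $s_0$ is $O_-$ times
\begin{equation}
a^2\omega L_0+a^3\Big[b\omega(L_0^2+1)+\frac18b^2C_A(L_0+1)+\frac34b^2C_A\Big].
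\label{hardcut}
\end{equation}
The three terms in the bracket come from $2t_0t_2$, from $t_1^2$, and from the
total derivative in (\ref{moyal}).

Since $\alpha_0=a/(1-abL_0)$, the dependence on $s_0$ cancels between
(\ref{hardhat}) and (\ref{hardcut}). Their difference is the coefficient of $O_-$
in $\hat O_+-a^2\cG$:
\begin{equation}
\frac{\omega}b\,a+\frac1{16}bC_Aa^2-\Big(b\omega+\frac38b^2C_A\Big)a^3 .
\end{equation}
By (\ref{betas})--(\ref{hat}), the coefficient of $O_-$ in $\hat O_+-O_+$ is
\begin{align}
\sum_{k\ge1}\frac{a^k}{2b}\Big(\beta_k-\frac{\gamma_{k+1}}k\Big)
={}&\big(\tfrac52C_A-3C_F\big)a+\big(\tfrac{79}{48}C_A+\tfrac58C_F\big)ba^2\nonumber\\
&-\big(\tfrac{53}{144}C_A-\tfrac{137}{36}C_F\big)b^2a^3 .
\end{align}
Subtracting, we obtain
\begin{equation}
\xi=-2C_Aa-\big(\tfrac{19}{12}C_A+\tfrac58C_F\big)ba^2
-\big(\tfrac{73}{144}C_A+\tfrac{29}{36}C_F\big)b^2a^3 .
\label{xi}
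\end{equation}

All the ingredients of (\ref{master}) are now available. At order $a^2$,
comparison with (\ref{r2}) fixes the last constant, $e=-\frac38bC_A$. At order
$a^3$, eqs.~(\ref{E}), (\ref{N}) and (\ref{xi}) give
\begin{align}
r_3&=\tfrac94b^3+\tfrac{121}{24}b^2C_A+b\,(7e+28\omega-10\kappa)+2\xi_3\nonumber\\
&=\tfrac94b^3+b^2\big(\tfrac{1109}{72}C_A-\tfrac{731}{18}C_F\big).
\end{align}
Since $\bar\Lambda_3=-2r_3$ apart from a $C_A^3$ term,
\begin{equation}
\lambda_4=-\tfrac{2891}{81},\qquad\lambda_5=\tfrac{2924}{81},\qquad\lambda_6=\tfrac43 .
\label{l456}
\end{equation}

This calculation can be tested against data that were not used in it. When $z_2$
and $z_3$ go to null infinity, (\ref{Vdef}) yields the matrix element of $G^2$ for
two gluons of the helicities to which it does not couple at tree level. In this
limit the $\kappa$ term of (\ref{V}) becomes $-\kappa\chi_1/2$, and $\ell_1$ becomes
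$\ln(-\mu^2/q^2)+11/3$. One must also remove the term in which a $G(z_1)$ acts on
$\Omega$, whose variation is $-2iT^a\eta^i_{\mu\nu}u_\mu v_\nu/(u^2v^2)$ \cite{BCCL}.
That term contributes $bC_A/8$ to $e$. At $\mu^2=-q^2$, the $n$-dependent $a^2$ term
in the ratio of pseudoscalar to scalar gluon form factors is thus predicted to be
\begin{equation}
-2\big(e-\tfrac18bC_A-\tfrac12\kappa+\tfrac{11}3\omega+\xi_2\big)
=-\big(\tfrac13C_A+\tfrac{25}2C_F\big)n .
\end{equation}
Both coefficients agree with the two-loop form factors \cite{AGMRR,FF}.

Substituting (\ref{l456}) into (\ref{conf}) and (\ref{susy}) determines the other
coefficients:
\begin{equation}
\lambda_0=\tfrac{17512}{81}-\tfrac{208}3\zeta_3,\qquad
\lambda_1=\tfrac{14998}{81}-16\zeta_3,\qquad
\lambda_2=-\tfrac{38858}{81}+\tfrac{224}3\zeta_3 .
\end{equation}
With (\ref{L3}) and $\rho_P=e^\Lambda\rho_S$, the complete four-loop coefficient of
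the pseudoscalar spectral function is
\begin{align}
p_3={}&\Big(\frac{21323575}{729}-\frac{203788}{27}\zeta_3+\frac{3080}3\zeta_5\Big)C_A^3
\nonumber\\
&-\Big(\frac{3159367}{243}-\frac{9340}9\zeta_3+\frac{80}3\zeta_5\Big)C_A^2n\nonumber\\
&-\Big(\frac{367214}{81}-\frac{4892}3\zeta_3-160\zeta_5\Big)C_AC_Fn
+\Big(\frac{1558}9+\frac{608}3\zeta_3-320\zeta_5\Big)C_F^2n\nonumber\\
&+\Big(\frac{434119}{243}+\frac{56}9\zeta_3\Big)C_An^2
+\Big(\frac{52406}{81}-240\zeta_3\Big)C_Fn^2\nonumber\\
&-\Big(\frac{55288}{729}-\frac{64}{27}\zeta_3\Big)n^3
-2\beta_0\,(7\beta_1-36C_Fn+6\beta_0p_1)\,\zeta_2 .
\label{p3}
\end{align}
For three colours the coefficient of $x^3$ in $\rho_P$ is
\begin{equation}
p_3/64=4937.86-1090.22\,n+52.4713\,n^2-0.500797\,n^3 .
\end{equation}
This result does not involve the top quark. It applies to any pseudoscalar
coupled to $F\tilde F$, and at $n=0$ it gives the correlator of the topological
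charge density in pure Yang--Mills theory.

The four-loop coefficient of the decay rate (\ref{rate}) now follows from
(\ref{fact}), (\ref{Cw}) and (\ref{p3}):
\begin{align}
c_0={}&4937.86-\Big(1098.05+\frac{317}{12}L'-\frac{11}4L'^2\Big)n\nonumber\\
&+\Big(52.1889+\frac{19}{18}L'-\frac16L'^2\Big)n^2-0.500797\,n^3 .
\end{align}
For $n=5$ this is $c_0=689.75-105.69L'+9.583L'^2$. At the reference values
$m_A=100$ GeV and $m_t=175.6$ GeV of refs.~\cite{CKSB,CES},
\begin{equation}
c_0=582.9 .
\end{equation}
The preferred Pad\'e estimate of ref.~\cite{CES}, $c_0=854$, is $47\%$ too large.
With $\alpha_s(m_A)=0.116$, the successive terms in the braces of (\ref{rate}) are
\begin{equation}
1+0.680+0.226+\underline{0.029}\approx1.94 ,
\end{equation}
where the underlined four-loop term replaces the estimate $0.043$. The ratios of
successive terms are $0.68$, $0.33$ and $0.13$, so the series falls off faster at
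this order than the Pad\'e approximants suggested.

\begin{thebibliography}{99}
\bibitem{CKSB} K.G. Chetyrkin, B.A. Kniehl, M. Steinhauser and W.A. Bardeen,
Nucl. Phys. B535 (1998) 3, hep-ph/9807241.
\bibitem{CES} F.A. Chishtie, V. Elias and T.G. Steele, hep-ph/9909374.
\bibitem{Zoller} M.F. Zoller, JHEP 07 (2013) 040, arXiv:1304.2232.
\bibitem{AGMRR} T. Ahmed, T. Gehrmann, P. Mathews, N. Rana and V. Ravindran,
JHEP 11 (2015) 169, arXiv:1510.01715.
\bibitem{scalar} P.A. Baikov and K.G. Chetyrkin, Phys. Rev. Lett. 97 (2006) 061803;
F. Herzog, B. Ruijl, T. Ueda, J.A.M. Vermaseren and A. Vogt, arXiv:1707.01044,
eqs.~(3.2)--(3.4).
\bibitem{Larin} S.A. Larin, Phys. Lett. B303 (1993) 113, hep-ph/9302240.
\bibitem{CCN} L. Chen, M. Czakon and M. Niggetiedt, arXiv:2109.01917;
K.G. Chetyrkin and O.V. Tarasov, Phys. Lett. B327 (1994) 114.
\bibitem{beta} T. van Ritbergen, J.A.M. Vermaseren and S.A. Larin,
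Phys. Lett. B400 (1997) 379.
\bibitem{CC} L. Chen and M. Czakon, arXiv:2201.01797.
\bibitem{recomb} S. Rychkov and Z.M. Tan, arXiv:1505.00963;
S. Giombi and V. Kirilin, arXiv:1601.01310. For anomalous currents at a fixed
point see D. Anselmi, M. Grisaru and A. Johansen, hep-th/9601023.
\bibitem{BZ} T. Banks and A. Zaks, Nucl. Phys. B196 (1982) 189.
\bibitem{BK} D.J. Broadhurst and A.L. Kataev, Phys. Lett. B315 (1993) 179.
\bibitem{R3} S.G. Gorishny, A.L. Kataev and S.A. Larin, Phys. Lett. B259 (1991) 144;
L.R. Surguladze and M.A. Samuel, Phys. Rev. Lett. 66 (1991) 560, 2416(E).
\bibitem{LRV} S.A. Larin, T. van Ritbergen and J.A.M. Vermaseren,
Nucl. Phys. B438 (1995) 278, hep-ph/9411260.
\bibitem{ACC} T. Ahmed, L. Chen and M. Czakon, JHEP 05 (2021) 087, arXiv:2101.09479.
\bibitem{BCKR} P.A. Baikov, K.G. Chetyrkin, J.H. K\"uhn and J. Rittinger,
Phys. Rev. Lett. 108 (2012) 222003, arXiv:1201.5804.
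\bibitem{FZ} S. Ferrara and B. Zumino, Nucl. Phys. B87 (1975) 207.
\bibitem{CS} G. Chalmers and W. Siegel, Phys. Rev. D54 (1996) 7628, hep-th/9606061.
\bibitem{CP} K. Costello and N.M. Paquette, arXiv:2201.02595;
R. Bittleston, K. Costello and K. Zeng, arXiv:2412.02680.
\bibitem{BDK} Z. Bern, L. Dixon and D.A. Kosower, Phys. Rev. Lett. 70 (1993) 2677.
\bibitem{BCCL} L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee,
Phys. Rev. D17 (1978) 1583.
\bibitem{FF} T. Gehrmann, E.W.N. Glover, T. Huber, N. Ikizlerli and C. Studerus,
JHEP 06 (2010) 094, arXiv:1004.3653.
\end{thebibliography}
\end{document}
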